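\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\mM}{\mathfrak{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Short Proof that Noncolliding Squared Bessel Processes
Are Determinantal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
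Katori and Tanemura showed that $N$ squared Bessel processes with index
$\nu>-1$, conditioned not to collide, form a determinantal process for every
initial configuration. They extended this result to infinite systems and
exhibited one that relaxes to equilibrium. We give short, self-contained
proofs. By the Markov property, an $n$-point space-time correlation function
multiplied by the Vandermonde determinant of the starting points is, up to
sign, that same determinant bordered by $n$ rows and columns. One column
operation for each observed point then yields the correlation kernel.
The argument uses neither orthogonal polynomials nor the Eynard--Mehta theorem.
For infinite systems, a monotonicity property of $(1-\zeta)e^{\zeta}$ gives
existence whenever the reciprocals of the nonzero starting points are summable.
It also gives relaxation whenever the number of starting points in $[0,L]$ is
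asymptotic to a positive multiple of $\sqrt L$.
A scale factor $4$ in the original relaxation theorem is corrected.
\end{abstract}

\section{Introduction}

Write $\mM^+$ for the set of locally finite sums $\xi=\sum_i\delta_{x_i}$ of
point masses on $\R_+=[0,\infty)$, equipped with the vague topology, and
$\mM_0^+$ for the subset of configurations without multiple points.
Sums and products over $a\in\xi$ count multiplicities, and $\xi\cap A$ is the
restriction of $\xi$ to $A$. Fix $\nu>-1$.
The \emph{noncolliding squared Bessel process} is the $\mM^+$-valued process
$\Xi(t)=\sum_i\delta_{X_i(t)}$ associated with the equations
\[
dX_i=2\sqrt{X_i}\,dB_i+2(\nu+1)\,dt+\sum_{j\ne i}\frac{4X_i}{X_i-X_j}\,dt ,
\]
where the $B_i$ are independent Brownian motions and the origin reflects if
$\nu<0$. Its law, when $\Xi(0)=\xi$, is denoted by $\PP^\xi$.

A single particle has the transition density
\begin{equation}\label{eq:p}
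p_t(y|z)=\frac{y^\nu e^{-(y+z)/2t}}{(2t)^{\nu+1}}\,
\varphi\Big(\frac{yz}{4t^2}\Big),\qquad
\varphi(u)=\sum_{n\ge0}\frac{u^n}{n!\,\Gamma(n+\nu+1)},
\end{equation}
for $t,y>0$. It is an entire function of the starting point $z$.
The Bessel functions are $I_\nu(2\sqrt u)=u^{\nu/2}\varphi(u)$ and
$J_\nu(2\sqrt u)=u^{\nu/2}\varphi(-u)$. Put
\[
f_N(t,\y|\x)=\det_{1\le i,j\le N}[p_t(y_j|x_i)],\qquad
h_N(\x)=\prod_{i<j}(x_j-x_i).
\]
The $N$-particle system is the $h_N$-transform of the Karlin--McGregor density
$f_N$ \cite{KM59,KO01}. As in \cite{KT11}, we work from the resulting joint
density at times $0<t_1<\dots<t_M$. For $\xi=\sum_{i=1}^N\delta_{x_i}$ it is
\begin{equation}\label{eq:density}
p^\xi=\frac{f_N(t_1,\x^{(1)}|\x)}{h_N(\x)}
\prod_{m=1}^{M-1}f_N(t_{m+1}-t_m,\x^{(m+1)}|\x^{(m)})\;h_N(\x^{(M)}),
\end{equation}
where the quotient is extended by continuity if some $x_i$ coincide.
The \emph{multitime correlation function} at the points $(t_m,x^{(m)}_i)$,
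$i\le N_m$, $m\le M$, is
\begin{equation}\label{eq:corr}
\rho^\xi=\int p^\xi\prod_{m=1}^M
\frac{dx^{(m)}_{N_m+1}\cdots dx^{(m)}_N}{(N-N_m)!},
\end{equation}
each variable running over $\R_+$. It is zero if some $N_m$ exceeds $N$.

A process is \emph{determinantal with correlation kernel} $\K$ if its
correlation function at any points $(\tau_k,y_k)\in(0,\infty)^2$,
$1\le k\le n$, is
\begin{equation}\label{eq:det}
\rho=\det_{1\le k,l\le n}[\K(\tau_k,y_k;\tau_l,y_l)].
\end{equation}
For a continuous, compactly supported $\chi$ on
$\Lambda=\{t_1,\dots,t_M\}\times\R_+$, the generating function
\begin{equation}\label{eq:gen}
\E\prod_{m=1}^M\prod_{y\in\Xi(t_m)}\big(1+\chi(t_m,y)\big)
=\sum_{n\ge0}\frac1{n!}\int_{\Lambda^n}\rho\,\prod_{k=1}^n\chi(\tau_k,y_k)
\end{equation}
is then the series that defines the Fredholm determinant
$\mathrm{Det}(1+\K\chi)$.

The main theorem of Katori and Tanemura \cite[Theorem 2.1]{KT11} states that
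every finite system is determinantal, with an explicit kernel. From it they
construct infinite systems and obtain an example of relaxation to the process
with the extended Bessel kernel \cite[Theorems 2.2 and 2.3]{KT11}.
Their proof biorthogonalizes \eqref{eq:density} by multiple orthogonal
polynomials, whose integral representations come from \cite{DF08}. It then
invokes a form of the Eynard--Mehta theorem \cite{EM98} proved in \cite{KT07}.
The infinite limit rests on a growth estimate from \cite{KT10}, and the
relaxation on the Fourier--Bessel expansion.

Later work removed the multiple orthogonal polynomials.
Katori \cite{Kat14} used polynomial martingales, and matched the expectation
of a determinantal martingale with the Fredholm series through an expansion
in cycles. Assiotis \cite{Ass23} treated a whole class of diffusions by running
the one-particle flow backward on polynomials. The shortest route we know in the
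literature combines this backward flow with the Eynard--Mehta theorem, which is
usually proved by manipulating operator determinants or $L$-ensembles
\cite{Joh03,TW04,BR05}.

We keep the backward flow, for which the credit belongs to
\cite{KT11,Kat14,Ass23}, and dispense with the rest.
Lemma \ref{lem:border} evaluates \eqref{eq:corr} directly as one determinant of
size $N+n$, and polynomial interpolation makes this determinant block
triangular. No biorthogonal system is constructed, no matrix or operator is
inverted, and the finite case does not use \eqref{eq:gen}.
The infinite systems of \cite{KT11} then follow from the inequality
$1+u\le e^u$.

For relaxation we move a contour to a saddle point, so that the limit appears
as a residue. Saddle point analysis of such kernels goes back to
\cite{BH96,Joh01}. The closest work is that of Assiotis and Li \cite{AL26} on the
Dyson model. They use crossing contours and exact saddle points to prove
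existence and relaxation for wide classes of initial data, and they anticipate a
Bessel analogue. Theorems \ref{thm:infinite}(ii) and \ref{thm:relax}(ii) below
are hard-edge counterparts of their results and follow the same scheme.
Here a single inequality, Lemma \ref{lem:wedge}, replaces both the growth
estimates and the local analysis at the saddle point.

Section 2 contains the statements. Section 3 collects three elementary lemmas,
and Section 4 proves the theorems.

\section{Preliminaries and Main Results}

For $t>0$ and $w<0$ define the transition function at negative time by
reflection,
\begin{equation}\label{eq:neg}
p_{-t}(w|y)=p_t(-w|-y).
\end{equation}
For $y>0$ this equals
$(2t)^{-1}(|w|/y)^{\nu/2}e^{(y+w)/2t}J_\nu(\sqrt{|w|y}/t)$, which is the
function $p^{(\nu)}(-t,w|y)$ of \cite{KT11}. The initial configuration enters
through
\[
\Phi(\xi,z,w)=\prod_{a\in\xi,\ a\ne z}\frac{a-w}{a-z}.
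\]
Let $g(z)=z^{\nu/2}$ (principal value) for $z\ne0$, let $g(0)=1$, and put
\[
p^J_t(y|x)=\frac{g(x)}{g(y)}\,p_t(y|x),\qquad
\Phi^J(\xi,a,w)=\frac{g(w)}{g(a)}\,\Phi(\xi,a,w).
\]
Kernels are stated for $s,t,x,y>0$, the only values that occur in
\eqref{eq:det}.

\begin{thm}\label{thm:finite}
{\rm(i)} For every finite $\xi\in\mM^+$, the process $(\Xi(t),\PP^\xi)$ is
determinantal with the kernel
\begin{align}
\K^\xi(s,x;t,y)={}&\frac1{2\pi\ii}\int_{-\infty}^0dw\oint dz\,
p_s(x|z)\frac{\Phi(\xi,z,w)}{w-z}\,p_{-t}(w|y)\notag\\
&-\one(s>t)\,p_{s-t}(x|y),\label{eq:Kcontour}
\end{align}
which is continuous in $(x,y)$. The contour winds once counterclockwise around
$\supp\xi$ and leaves $w$ outside.

{\rm(ii)} If moreover $\xi\in\mM^+_0$, then
\begin{align}
\K^\xi(s,x;t,y)={}&\sum_{a\in\xi}\int_{-\infty}^0dw\,
p_s(x|a)\,\Phi(\xi,a,w)\,p_{-t}(w|y)\notag\\
&-\one(s>t)\,p_{s-t}(x|y).\label{eq:Ksum}
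\end{align}
The kernel $\K^\xi_J$ obtained by writing $p^J,\Phi^J$ for $p,\Phi$ in
\eqref{eq:Ksum} defines the same process.
\end{thm}

For infinite $\xi$, the process is called \emph{well defined with kernel}
$\K^\xi$ if two things hold as $L\to\infty$. First,
$\K^{\xi\cap[0,L]}\to\K^\xi$ locally uniformly in $(x,y)$ for all $s,t>0$.
Second, the finite dimensional distributions of $\PP^{\xi\cap[0,L]}$ converge
weakly to those of a determinantal process $\PP^\xi$ with kernel $\K^\xi$.
Put
\[
\sigma(v)=\sum_{a\in\xi}\frac1{a+v}\quad(v>0),\qquad
\mu(a)=\sum_{b\in\xi,\ b\ne a}\frac1{|b-a|}\quad(a\in\supp\xi).
\]
If $\sigma(1)<\infty$, then the product $\Phi$ converges, each $\mu(a)$ is
finite, and $\sigma(v)$ decreases continuously to $0$ as $v\to\infty$.
Let $\Gamma_v$ be the wedge $\{-v+re^{\pm\pi\ii/3}:r\ge0\}$, oriented from the
upper to the lower half-plane.

\begin{thm}\label{thm:infinite}
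Let $\xi\in\mM^+$ be infinite, with $\sigma(1)<\infty$.

{\rm(i)} If $\xi\in\mM_0^+$ and $\mu(a)\to0$ as $a\to\infty$ in $\supp\xi$,
then the process is well defined with the kernel \eqref{eq:Ksum}.
The kernel $\K_J^\xi$ again defines the same process.

{\rm(ii)} With no further assumption, the process is well defined. For every
$v>0$ such that $2\sigma(v)\max(s,t)<1$, its kernel is
\begin{align}
\K^\xi(s,x;t,y)={}&\int_{-v}^0dw\,p_s(x|w)\,p_{-t}(w|y)
-\one(s>t)\,p_{s-t}(x|y)\notag\\
&+\frac1{2\pi\ii}\int_{-\infty}^0dw\int_{\Gamma_v}dz\,
p_s(x|z)\frac{\Phi(\xi,z,w)}{w-z}\,p_{-t}(w|y).\label{eq:Kwedge}
\end{align}
\end{thm}

\begin{rem}
Theorem 2.2 of \cite{KT11} assumes that $\xi\in\mM_0^+$, that
$\sum_{a\in\xi,\,a>0}a^{-\alpha}<\infty$ for some $\alpha\in(1/2,1)$, and that
$\mu(a)\le C(a\vee1)^{-\beta}$ for some $\beta>0$. It is therefore contained in
part (i). Part (ii) also covers the configurations of
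\cite[Proposition 2.3(i)]{KT11b}.
\end{rem}

For $c>0$, the \emph{extended Bessel kernel} \cite{FNH99,TW04} at scale $c$ is
\begin{align}
\bK_c(s,x;t,y)={}&\int_0^c du\,e^{-2u(s-t)}
J_\nu(2\sqrt{ux})J_\nu(2\sqrt{uy})\notag\\
&-\one(s>t)\,p^J_{s-t}(x|y).\label{eq:Bessel}
\end{align}
For $s>t$ the same integral over $(0,\infty)$ equals $p^J_{s-t}(x|y)$ by Weber's
formula \cite[\S13.31]{Wat44}, so that $\bK_c=-\int_c^\infty$ in this case.
Thus $\bK_1$ is the kernel $\bK_{J_\nu}$ of \cite{KT11}.
Let $j_1<j_2<\cdots$ be the positive zeros of $J_\nu$.

\begin{thm}\label{thm:relax}
{\rm(i)} The process started from $\sum_k\delta_{j_k^2}$ is well defined, and
it has the correlation kernel
\[
\sum_{k\ge1}\int_{-\infty}^0dw\,p^J_s(x|j_k^2)\,
\frac{2j_k}{j_k^2-w}\frac{J_\nu(\sqrt w)}{J_{\nu+1}(j_k)}\,p^J_{-t}(w|y)
-\one(s>t)\,p^J_{s-t}(x|y).
\]

{\rm(ii)} Let $\xi\in\mM^+$ satisfy $\xi([0,L])\sim(2/\pi)\sqrt{cL}$ as
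$L\to\infty$, where $c>0$. As $\theta\to\infty$, the finite dimensional
distributions of $(\Xi(t+\theta))_{t\ge0}$ under $\PP^\xi$ converge weakly to
those of the stationary determinantal process with kernel $\bK_c$.
In particular, this holds for $\sum_k\delta_{j_k^2}$ with $c=1/4$, and for
$\sum_k\delta_{j_k^2/4}$ with $c=1$.
\end{thm}

\begin{rem}
In \cite[Theorem 2.3(ii)]{KT11} the limit from $\sum_k\delta_{j_k^2}$ is given
as $\bK_1$. That normalization is incorrect, because $\bK_1$ has a strictly
larger density than $\bK_{1/4}$. The factor is lost in Section 4.3 of that
paper, where the completeness relation on $(0,1)$ is applied at the argument
$4w$ and so covers only $w<1/4$.
Since $\bK_c(s,x;t,y)=c\,\bK_1(cs,cx;ct,cy)$, the correction amounts to a
change of the units of space and time.
\end{rem}

\section{Some Properties of Special Functions}

\subsection{The transition function on polynomials}

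From $1/\Gamma(n+\nu+1)\le C4^n/n!$ we get $|\varphi(u)|\le Ce^{4\sqrt{|u|}}$.
Hence, for fixed $s,t>0$ and bounded $x,y>0$,
\begin{equation}\label{eq:bound}
|p_s(x|z)|\le Cx^\nu e^{-\Re z/2s+C\sqrt{|z|}},\qquad
|p_{-t}(w|y)|\le C|w|^\nu e^{-|w|/2t+C\sqrt{|w|}}
\end{equation}
for all $z\in\C$ and $w<0$. For a polynomial $f$ and $t>0$, put $P_0f=f$ and
\[
P_tf(z)=\int_0^\infty p_t(w|z)f(w)\,dw,\qquad
P_{-t}f(z)=\int_{-\infty}^0p_{-t}(w|z)f(w)\,dw .
\]

\begin{lem}\label{lem:flow}
For all real $s$ and $t$, $P_tf$ is a polynomial with the same leading term as
$f$, and $P_sP_tf=P_{s+t}f$.
\end{lem}

\begin{proof}
Take $f(w)=w^k$ and write
$\prod_{i=1}^k(n+\nu+i)=\sum_{j=0}^kc_j\,n(n-1)\cdots(n-j+1)$, so that $c_k=1$.
For $t>0$, termwise integration of \eqref{eq:p} gives
\[
P_tf(z)=(2t)^ke^{-z/2t}\sum_{n\ge0}\frac{(z/2t)^n}{n!}\prod_{i=1}^k(n+\nu+i)
=\sum_{j=0}^kc_j\,z^j(2t)^{k-j}.
\]
By \eqref{eq:neg}, $P_{-t}f(z)=(-1)^kP_tf(-z)$, so the last expression is valid
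for every real $t$. Both sides of $P_sP_tf(z)=P_{s+t}f(z)$ are therefore
polynomials in $(s,t,z)$. They agree for $s,t,z>0$ by the Chapman--Kolmogorov
equation, and hence everywhere.
\end{proof}

\subsection{Interpolation polynomials}

Let $\xi=\sum_{i=1}^N\delta_{x_i}$ and let $f$ be entire. Hermite's
interpolation polynomial is
\begin{equation}\label{eq:Hermite}
\cI_\xi f(w)=\frac1{2\pi\ii}\oint f(z)\,\frac{\Phi(\xi,z,w)-1}{w-z}\,dz,
\end{equation}
where the contour winds once counterclockwise around $\supp\xi$. The factor
$w-z$ produces no pole. If $w$ lies outside the contour, the term $-1$
contributes nothing.

\begin{lem}\label{lem:interp}
$\cI_\xi f$ is a polynomial of degree less than $N$. It agrees with $f$ on
$\supp\xi$, and its coefficients are continuous in $\x$.
If $\xi\in\mM_0^+$, then $\cI_\xi f(w)=\sum_{a\in\xi}f(a)\Phi(\xi,a,w)$.
\end{lem}

\begin{proof}
For $z$ on the contour, $\Phi(\xi,z,w)-1$ is a polynomial in $w$ of degree $N$
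that vanishes at $w=z$ and depends continuously on $\x$. This gives the degree
and the continuity. If $w\in\supp\xi$, then $\Phi=0$ and \eqref{eq:Hermite} is
Cauchy's formula. The last assertion is now Lagrange's formula.
\end{proof}

\subsection{The Weierstrass primary factor}

Let $E(\zeta)=(1-\zeta)e^\zeta$. We parametrize $z\in\Gamma_v\setminus\{-v\}$
and $w\le0$ by
\begin{equation}\label{eq:scale}
z=v(\zeta-1),\quad w=v(\omega-1),\qquad \arg\zeta=\pm\pi/3,\quad\omega\le1 .
\end{equation}
Then $|\omega-\zeta|\ge(|\omega|+|\zeta|)/2$, so the singularity of the double
integral in \eqref{eq:Kwedge} is integrable.

\begin{lem}\label{lem:wedge}
Put $q=E(\omega/2)/|E(\zeta/2)|$. Then $0<q<1$ and
$q\le Ce^{-(|\zeta|+|\omega|)/4}$. If $\sigma(1)<\infty$, then
\[
|\Phi(\xi,z,w)|\le e^{\sigma(v)(\Re z-w)}\,q^{\,\xi([0,v])}.
\]
\end{lem}

\begin{proof}
We have $E'(\omega)=-\omega e^\omega$. Also
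$|E(re^{\pm\pi\ii/3})|^2=(1-r+r^2)e^r$ has derivative $(r+r^2)e^r$.
So $E(\lambda\omega)/|E(\lambda\zeta)|$ is nonnegative and strictly decreasing
in $\lambda\in[0,1]$, and it equals $1$ at $\lambda=0$.
With $\lambda_a=v/(a+v)$,
\[
\Phi(\xi,z,w)=\prod_{a\in\xi}\frac{1-\lambda_a\omega}{1-\lambda_a\zeta}
=e^{\sigma(v)(z-w)}\prod_{a\in\xi}\frac{E(\lambda_a\omega)}{E(\lambda_a\zeta)} .
\]
Each factor of the last product has modulus at most $1$, and at most $q$ if
$a\le v$. Finally, $0<E(\omega/2)\le Ce^{-|\omega|/4}$ and
$|E(\zeta/2)|\ge(\sqrt3/2)e^{|\zeta|/4}$.
\end{proof}

\section{Proofs of Theorems}

\subsection{Proof of Theorem \ref{thm:finite}}

Fix points $(\tau_k,y_k)\in(0,\infty)^2$, $1\le k\le n$, numbered so that
$\tau_1\ge\dots\ge\tau_n$. Define $N+n$ functions of time and space by
\begin{align*}
u_j(t,x)&=P_{-t}[w^{j-1}](x), &&1\le j\le N,\\
u_{N+k}(t,x)&=\one(t<\tau_k)\,p_{\tau_k-t}(y_k|x), &&1\le k\le n .
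\end{align*}
They grow at most polynomially in $x\in\R_+$. By Lemma \ref{lem:flow} and the
Chapman--Kolmogorov equation, for $r<t$,
\begin{equation}\label{eq:harm}
\int_0^\infty p_{t-r}(z|x)\,u_j(t,z)\,dz=u_j(r,x)
\qquad\text{if $j\le N$ or $t<\tau_{j-N}$}.
\end{equation}

For $r<\tau_n$ and $\x\in\R_+^N$, let $D_n(r,\x)$ be the determinant of size
$N+n$ whose $j$th column lists the values of $u_j$ at
\[
(r,x_1),\ \dots,\ (r,x_N),\ (\tau_1,y_1),\ \dots,\ (\tau_n,y_n).
\]
Let $F_n(r,\x)$ be $h_N(\x)$ times the correlation function at
$(\tau_k,y_k)_{k\le n}$ of the system started from $\x$ at time $r$.
In other words, $F_n$ is \eqref{eq:corr} with the denominator $h_N(\x)$
removed, and $F_0=h_N$.

\begin{lem}\label{lem:border}
$F_n(r,\x)=(-1)^nD_n(r,\x)$.
\end{lem}

\begin{proof}
We use induction on $n$. For $j\le N$, $u_j(r,\cdot)$ is monic of degree $j-1$,
so $D_0=h_N$.

Let $n\ge1$. Suppose that the earliest time $\tau=\tau_n$ is shared by exactly
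$\ell$ of the points, and write $z_j=y_{n-\ell+j}$, $1\le j\le\ell$, for their
positions. If $\ell\le N$, then \eqref{eq:density} and \eqref{eq:corr} give
\begin{equation}\label{eq:Markov}
F_n(r,\x)=\frac1{(N-\ell)!}\int f_N(\tau-r,\z|\x)\,F_{n-\ell}(\tau,\z)\,
dz_{\ell+1}\cdots dz_N .
\end{equation}
Insert $F_{n-\ell}=(-1)^{n-\ell}D_{n-\ell}$ and
$f_N=\sum_\pi\sgn\pi\prod_jp_{\tau-r}(z_j|x_{\pi(j)})$, and write
$\bu=(u_1,\dots,u_{N+n-\ell})$. Absorb $\sgn\pi$ by moving the row
$\bu(\tau,z_j)$ of $D_{n-\ell}(\tau,\z)$ to position $\pi(j)$, for each
$j\le N$. For $j>\ell$, integration over $z_j$ turns this row into
$\bu(r,x_{\pi(j)})$, by \eqref{eq:harm}. The result depends on $\pi$ only
through $i_j=\pi(j)$, $j\le\ell$, which cancels the factorial. Thus
\begin{equation}\label{eq:sum}
F_n(r,\x)=(-1)^{n-\ell}
\sum_{\substack{i_1,\dots,i_\ell\le N\\ \text{distinct}}}
\Delta(i_1,\dots,i_\ell)\prod_{j=1}^\ell p_{\tau-r}(z_j|x_{i_j}),
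\end{equation}
where $\Delta(i_1,\dots,i_\ell)$ is $D_{n-\ell}(r,\x)$ with row $i_j$ replaced
by $\bu(\tau,z_j)$ for each $j\le\ell$. If $\ell>N$, then \eqref{eq:sum} holds
because both sides vanish.

Now consider $D_n(r,\x)$. The $j$th of its last $\ell$ columns has the entries
$p_{\tau-r}(z_j|x_i)$ in the rows $i\le N$, and zeros below, since every
$\tau_k\ge\tau$. Expand along these columns. To find the cofactor of the entries
in rows $i_1,\dots,i_\ell$, exchange row $i_j$ with the $j$th of the last $\ell$
rows, for each $j$. This shows that the cofactor is
$(-1)^\ell\Delta(i_1,\dots,i_\ell)$. Hence the sum in \eqref{eq:sum} equals
$(-1)^\ell D_n(r,\x)$.
\end{proof}

\begin{rem}
The step from \eqref{eq:Markov} to \eqref{eq:sum} is the usual argument for
Andr\'eief's identity. The lemma can be pictured as cutting a path at each
observed point, which adds one source and one sink to a determinant of
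Karlin--McGregor or Lindstr\"om--Gessel--Viennot type \cite{KM59,GV85}.
That picture is familiar in lattice models; compare the local statistics of
dimers in \cite{Ken97}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
For $s,x>0$ and $t,y\ge0$ define
\begin{equation}\label{eq:K}
\K^\xi(s,x;t,y)=P_{-t}\big[\cI_\xi\,p_s(x|\cdot)\big](y)
-\one(s>t)\,p_{s-t}(x|y).
\end{equation}
By \eqref{eq:Hermite} this is \eqref{eq:Kcontour}, and by Lemma
\ref{lem:interp} it is \eqref{eq:Ksum} when $\xi\in\mM_0^+$. The same formulas
and Lemma \ref{lem:flow} show that $x^{-\nu}\K^\xi$ extends continuously to
$(x,y)\in\R_+^2$.

The function $u_{N+k}+\K^\xi(\tau_k,y_k;\cdot,\cdot)$ is a linear combination of
$u_1,\dots,u_N$, because $\cI_\xi$ produces polynomials of degree less than $N$.
We may therefore replace $u_{N+k}$ by $-\K^\xi(\tau_k,y_k;\cdot,\cdot)$ in
$D_n(0,\x)$. By the interpolation property, the new function vanishes at every
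$(0,x_i)$. The matrix is now block triangular, and Lemma \ref{lem:border} reads
\[
h_N(\x)\,\rho^\xi=h_N(\x)\det_{1\le k,l\le n}[\K^\xi(\tau_k,y_k;\tau_l,y_l)] .
\]
This proves \eqref{eq:det} when the $x_i$ are distinct.

Multiple points follow because both sides of \eqref{eq:det} are continuous in
$\x$. For the kernel this is Lemma \ref{lem:interp}. For $\rho^\xi$, divide
\eqref{eq:Markov} at $r=0$ by $h_N(\x)$ and use dominated convergence. Indeed,
$f_N(\tau,\z|\x)/h_N(\x)$ is entire in $\x$, and $|h_N|\ge1$ on the torus
$|x_j|=R+j$, $1\le j\le N$. The maximum principle therefore bounds this
quotient by $C\prod_jz_j^\nu e^{-z_j/4\tau}$ for $\x\in[0,R]^N$, while
$F_{n-\ell}(\tau,\z)$ grows at most polynomially.

Finally, $\K_J^\xi=(y/x)^{\nu/2}\K^\xi$, and the prefactors cancel in
\eqref{eq:det}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:infinite}}

We first record the standard passage from kernels to processes.

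\begin{lem}\label{lem:conv}
Let $\Xi_L$ be determinantal processes with kernels $\K_L$. Suppose that, for
all $s,t$, the functions $x^{-\nu}\K_L(s,x;t,y)$ are continuous on $\R_+^2$ and
converge uniformly on its compact subsets as $L\to\infty$. Then the finite
dimensional distributions converge weakly to those of a determinantal process
with kernel $\lim_L\K_L$.
\end{lem}

\begin{proof}
Fix $t_1,\dots,t_M$ and $R>0$. For large $L$, Hadamard's inequality bounds the
$n$-point correlation function on $(0,R]^n$ by $C^nn^{n/2}\prod_ky_k^\nu$, and
$y^\nu$ is integrable at $0$. So we may pass to the limit in the series
\eqref{eq:gen} by dominated convergence, and every moment of
$\Xi_L(t_m)([0,R])$ stays bounded. The moment bounds give tightness in the vague
topology and uniform integrability. Every limit point thus has the limiting
correlation functions and the limiting generating function, and the latter
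determines it. The limits for different sets of times are consistent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Write $\xi_L=\xi\cap[0,L]$. Fix $s,t>0$ and let $x,y$ range over a bounded set.

(i) Given $\varepsilon>0$, there is a finite set $A\subset\supp\xi$ such that
\[
\sum_{b\in\xi,\ b\notin A,\ b\ne a}\frac1{|b-a|}\le\varepsilon
\qquad\text{for all }a\in\supp\xi,
\]
since only finitely many of the convergent series $\mu(a)$ exceed
$\varepsilon$. Use $1+u\le e^u$ for $b\notin A$, and $1/|b-a|\le\sup\mu$ for
$b\in A$. For all $L$, $a\in\supp\xi$ and $w<0$, this gives
\[
|\Phi(\xi_L,a,w)|\le\prod_{b\in\xi,\ b\ne a}\Big(1+\frac{a+|w|}{|b-a|}\Big)
\le C_\varepsilon\,e^{2\varepsilon(a+|w|)} .
\]
Take $\varepsilon$ small. By \eqref{eq:bound}, the integrand of \eqref{eq:Ksum}
for $\xi_L$ is then bounded by $Cx^\nu|w|^\nu e^{-\delta(a+|w|)}$ with
$\delta>0$. This is integrable against $\xi(da)\,dw$, because
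$\sigma(1)<\infty$. By dominated convergence, $x^{-\nu}\K^{\xi_L}$ converges to
$x^{-\nu}$ times \eqref{eq:Ksum}. The convergence is uniform in $x,y$, since the
factor that depends on $L$ does not involve them. Now apply Lemma
\ref{lem:conv}. As before, $\K^\xi_J=(y/x)^{\nu/2}\K^\xi$.

(ii) By \eqref{eq:bound}, $f=p_s(x|\cdot)$ decays exponentially in the sector
$|\arg(z+v)|\le\pi/3$. For $\xi_L$ we may therefore open the contour in
\eqref{eq:Hermite} into $\Gamma_v$. For real $w\ne-v$, the term $-1$ then
contributes $\one(w>-v)f(w)$. Inserting this into \eqref{eq:K} gives
\eqref{eq:Kwedge} for $\xi_L$.

On $\Gamma_v$ we have $\Re z+v=|z+v|/2$, so Lemma \ref{lem:wedge} gives
\[
|\Phi(\xi_L,z,w)|\le e^{\sigma(v)(\Re z+v+|w|)}\qquad\text{for all }L .
\]
Since $\sigma(v)<\min(1/2s,1/2t)$, \eqref{eq:bound} bounds the integrand of the
double integral by $Cx^\nu|w|^\nu e^{-\delta(|z|+|w|)}/|w-z|$ with $\delta>0$.
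This is integrable, and we conclude as in (i).
\end{proof}

\subsection{Proof of Theorem \ref{thm:relax}}

\begin{proof}[Proof of part {\rm(i)}]
We use two classical facts \cite[Chapter XV]{Wat44}: the sequence $j_k-\pi k$
converges, and
\[
\Pi(z):=z^{-\nu/2}J_\nu(\sqrt z)
=\frac{2^{-\nu}}{\Gamma(\nu+1)}\prod_{k\ge1}\Big(1-\frac z{j_k^2}\Big).
\]
The first gives $\sigma(1)<\infty$ and $|j_l^2-j_k^2|\ge\delta|l^2-k^2|$ for
some $\delta>0$. Hence $\mu(j_k^2)=O(k^{-1}\log k)$, and Theorem
\ref{thm:infinite}(i) applies. The second gives
$\Phi(\xi,a,w)=\Pi(w)/\{(w-a)\Pi'(a)\}$ for $a=j_k^2$. Differentiating the power
series of $\Pi$ gives $\Pi'(j_k^2)=-\frac12j_k^{-\nu-1}J_{\nu+1}(j_k)$. Therefore
\[
\Phi^J(\xi,j_k^2,w)=\frac{2j_k}{j_k^2-w}\,\frac{J_\nu(\sqrt w)}{J_{\nu+1}(j_k)},
\]
and the stated kernel is $\K^\xi_J$.
\end{proof}

\begin{proof}[Proof of part {\rm(ii)}]
We have $\xi([0,L])\le C(1+\sqrt L)$. So $\sigma$ is finite, and by dominated
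convergence, as $v\to\infty$,
\begin{equation}\label{eq:sigma}
\sqrt v\,\sigma(v)=\int_0^\infty\frac{\xi([0,vr])}{\sqrt v}\frac{dr}{(1+r)^2}
\longrightarrow\frac{2\sqrt c}\pi\int_0^\infty\frac{\sqrt r\,dr}{(1+r)^2}
=\sqrt c .
\end{equation}
Fix $s,t$, put $S=\theta+s$ and $T=\theta+t$, and let $x,y$ range over a bounded
set. We find the limit of $\K^\xi(S,x;T,y)$. Shifting $\theta$ by a constant
does not change $s-t$, so we may assume $s,t<0$. For large $\theta$, choose $v$
with $\sigma(v)=1/2\theta$. This choice is allowed in \eqref{eq:Kwedge} because
$S,T<\theta$. By \eqref{eq:sigma}, $v/4\theta^2\to c$.

In the variables \eqref{eq:scale}, the definitions \eqref{eq:p} and
\eqref{eq:neg} give
\[
v\,e^{\sigma(v)(z-w)}p_S(x|z)\,p_{-T}(w|y)
=x^\nu(1-\omega)^\nu H_\theta(\zeta,\omega),
\]
where
\[
H_\theta=\Big(\frac v{4ST}\Big)^{\nu+1}
\exp\Big(\frac y{2T}-\frac x{2S}+\frac{sz}{2\theta S}-\frac{tw}{2\theta T}\Big)
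\varphi\Big(\frac{xz}{4S^2}\Big)\varphi\Big(\frac{yw}{4T^2}\Big).
\]
Since $v/\theta^2$ is bounded, $|H_\theta|\le Ce^{C(|\zeta|+|\omega|)}$ for all
large $\theta$.

The single integral in \eqref{eq:Kwedge}, divided by $x^\nu$, is
$\int_0^1(1-\omega)^\nu H_\theta(\omega,\omega)\,d\omega$. With $u=c(1-\omega)$,
it converges uniformly in $x,y$ to
\begin{multline*}
\int_0^cu^\nu e^{-2u(s-t)}\varphi(-ux)\varphi(-uy)\,du\\
=(xy)^{-\nu/2}\int_0^ce^{-2u(s-t)}J_\nu(2\sqrt{ux})J_\nu(2\sqrt{uy})\,du .
\end{multline*}
By Lemma \ref{lem:wedge}, the double integral divided by $x^\nu$ has modulus at
most
\[
C\int_{-\infty}^1d\omega\int_{\arg\zeta=\pm\pi/3}|d\zeta|\,
\frac{(1-\omega)^\nu\,e^{C(|\zeta|+|\omega|)}}{|\zeta|+|\omega|}\;
q^{\,\xi([0,v])} .
\]
Only the exponent $\xi([0,v])$ depends on $\theta$, and it tends to infinity.
The integral is finite once this exponent is large, by the exponential bound on
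$q$. Since $q<1$, it then tends to $0$ by dominated convergence.

The remaining term of \eqref{eq:Kwedge} does not depend on $\theta$. Hence
\[
x^{-\nu}\,\K^\xi(\theta+s,x;\theta+t,y)\longrightarrow
x^{-\nu}\,(x/y)^{\nu/2}\,\bK_c(s,x;t,y)
\]
uniformly on compact subsets of $\R_+^2$. The factor $(x/y)^{\nu/2}$ cancels in
\eqref{eq:det}, so Lemma \ref{lem:conv} gives the convergence. The limit is
stationary because $\bK_c$ depends on the times only through $s-t$.
The two examples follow from $j_k\sim\pi k$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ass23}
Assiotis, T.: Exact solution of interacting particle systems related to random
matrices. Commun. Math. Phys. {\bf 402}, 2641--2690 (2023); arXiv:2210.12450

\bibitem{AL26}
Assiotis, T., Li, F.: Infinite-dimensional Dyson Brownian motion(s).
arXiv:2609.26386 (2026)

\bibitem{BR05}
Borodin, A., Rains, E.M.: Eynard--Mehta theorem, Schur process, and their
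Pfaffian analogs. J. Stat. Phys. {\bf 121}, 291--317 (2005)

\bibitem{BH96}
Br\'ezin, E., Hikami, S.: Correlations of nearby levels induced by a random
potential. Nucl. Phys. B {\bf 479}, 697--706 (1996)

\bibitem{DF08}
Desrosiers, P., Forrester, P.J.: A note on biorthogonal ensembles.
J. Approx. Theory {\bf 152}, 167--187 (2008)

\bibitem{EM98}
Eynard, B., Mehta, M.L.: Matrices coupled in a chain: I. Eigenvalue
correlations. J. Phys. A {\bf 31}, 4449--4456 (1998)

\bibitem{FNH99}
Forrester, P.J., Nagao, T., Honner, G.: Correlations for the orthogonal-unitary
and symplectic-unitary transitions at the hard and soft edges.
Nucl. Phys. B {\bf 553}, 601--643 (1999)

\bibitem{GV85}
Gessel, I., Viennot, G.: Binomial determinants, paths, and hook length formulae.
Adv. Math. {\bf 58}, 300--321 (1985)

\bibitem{Joh01}
Johansson, K.: Universality of the local spacing distribution in certain
ensembles of Hermitian Wigner matrices.
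Commun. Math. Phys. {\bf 215}, 683--705 (2001)

\bibitem{Joh03}
Johansson, K.: Discrete polynuclear growth and determinantal processes.
Commun. Math. Phys. {\bf 242}, 277--329 (2003)

\bibitem{KM59}
Karlin, S., McGregor, J.: Coincidence probabilities.
Pacific J. Math. {\bf 9}, 1141--1164 (1959)

\bibitem{Kat14}
Katori, M.: Determinantal martingales and noncolliding diffusion processes.
Stochastic Process. Appl. {\bf 124}, 3724--3768 (2014); arXiv:1305.4412

\bibitem{KT07}
Katori, M., Tanemura, H.: Noncolliding Brownian motion and determinantal
processes. J. Stat. Phys. {\bf 129}, 1233--1277 (2007)

\bibitem{KT10}
Katori, M., Tanemura, H.: Non-equilibrium dynamics of Dyson's model with an
infinite number of particles. Commun. Math. Phys. {\bf 293}, 469--497 (2010)

\bibitem{KT11}
Katori, M., Tanemura, H.: Noncolliding squared Bessel processes.
J. Stat. Phys. {\bf 142}, 592--615 (2011). Statements are quoted from
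arXiv:1008.0144, version dated 16 January 2011

\bibitem{KT11b}
Katori, M., Tanemura, H.: Markov property of determinantal processes with
extended sine, Airy, and Bessel kernels.
Markov Process. Related Fields {\bf 17}, 541--580 (2011); arXiv:1106.4360

\bibitem{Ken97}
Kenyon, R.: Local statistics of lattice dimers.
Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 33}, 591--618 (1997)

\bibitem{KO01}
K\"onig, W., O'Connell, N.: Eigenvalues of the Laguerre process as non-colliding
squared Bessel processes. Electron. Commun. Probab. {\bf 6}, 107--114 (2001)

\bibitem{TW04}
Tracy, C.A., Widom, H.: Differential equations for Dyson processes.
Commun. Math. Phys. {\bf 252}, 7--41 (2004)

\bibitem{Wat44}
Watson, G.N.: A Treatise on the Theory of Bessel Functions, 2nd edn.
Cambridge University Press, Cambridge (1944)

\end{thebibliography}

\end{document}
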